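\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Cut}{\mathcal{C}}
\newcommand{\red}[1]{/\!\!/_{\!#1}\,}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof that the Universal Non-Abelian Cut is Algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martens and Thaddeus identified the non-Abelian symplectic cut of $T^*K$ along a universal outward-positive polyhedral set with a torus quotient of a reductive monoid. We give an elementary proof of their theorem, including the non-compact and orbifold cases. It rests on the convexity of $\Tr e^X$ and the inverse function theorem, and uses none of the structure theory of monoids or spherical varieties.
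\end{abstract}

\maketitle

\section{Introduction}

Lerman's symplectic cut \cite{Ler} truncates the moment image of a torus action. Woodward \cite{Woo} and Meinrenken \cite{Mei} extended it to a compact connected group $K$ and a polyhedral set $P$ in its Weyl chamber, using circle actions that exist only near the boundary of $P$. Because their construction is local, it has no evident meaning in algebraic geometry.

Martens and Thaddeus found such a meaning for the cut of $T^*K$, from which the cuts of other spaces along $P$ are obtained by reduction. Suppose that $P$ is simple, that it meets the walls of the chamber at right angles, and that its outward normals $\beta_1,\dots,\beta_n$ are dominant. Their main result \cite[Theorem 3.4]{MT} is a $K\times K$-equivariant symplectomorphism of orbifolds
\begin{equation}\label{goal}
(T^*K)_P\ \cong\ \mathcal M_G(P)=S\red{\xi}U(1)^n .
\end{equation}
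Here $G=K_\C$, and $S$ is a base change of the Vinberg monoid of $G$, with group of units $H=G\times(\C^*)^n$. Their proof builds a section of the moment map of $L=K\times U(1)^n$ on all of $S$ and determines the fibers of that map. This draws on the theory of spherical varieties and on the orbits and stabilizers of reductive monoids.

In this note we obtain the same map with much less. We construct the section $s$ only for the group $H$, where it comes from minimizing a convex function. Let $\langle b_j,y\rangle\geq 0$ be the inequalities of the moment cone of $S$. The inverse function theorem shows that, on a slice through a boundary point,
\begin{equation}\label{idea}
s(y)^2=e^{Y(y)}\prod_j\langle b_j,y\rangle^{b_j}\qquad\text{with $Y$ smooth.}
\end{equation}
A cut introduces complex coordinates $w_j$ with $|w_j|^2=\langle b_j,y\rangle$. In these coordinates the singular factor of $s$ becomes a diagonal matrix of monomials in $w$, so the map $(l,y)\mapsto l\,s(y)$ extends smoothly to the cut of $T^*L$. The extension is symplectic by continuity, and hence an immersion. All of this concerns manifolds: the torus is divided out only at the end.

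The mechanism is already visible for $K=SU(2)$, where $S$ consists of the block matrices $\diag(A,t)$ with $A\in M_2(\C)$ and $\det A=t^2$. At $\diag(a,d,\sqrt{ad})$, with $a>d\geq0$, the two components of the moment map are $x=a^2-d^2$ and $\eta=a^2+d^2+ad$. These equations can be solved smoothly for $a$ and $d$ near $d=0$. The entry $\sqrt{ad}$ is not smooth there. But if we set $|w|^2=\eta-x=d(a+2d)$ and rotate by the phase of $w$ with weights $(0,2,1)$, we get the smooth expression
\[
\diag\Big(a,\ \frac{w^2}{a+2d},\ w\sqrt{\frac{a}{a+2d}}\Big).
\]

Section \ref{prelim} recalls the two sides of \eqref{goal}, and Section \ref{proof} proves that they agree. Section \ref{compare} compares the argument with earlier work. Appendix \ref{convex} proves the convexity lemma.

\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}
Let $K$ be a compact connected Lie group with complexification $G$, maximal torus $T$, and closed positive chambers $\ft_+$ and $\ft_+^*$. We write $h\cdot\gamma$ for the coadjoint action and $q:\fk^*\to\ft^*_+$ for the continuous map that picks the dominant point of an orbit. A cocharacter $\beta$ is written $t\mapsto t^\beta$.

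The symplectic form on $T^*K=K\times\fk^*$ is $d\theta_K$, where $\theta_K=\langle k^{-1}dk,\gamma\rangle$. The group $K\times K$ acts by $(k,\gamma)\mapsto(h_1kh_2^{-1},h_2\cdot\gamma)$, and the second factor has moment map $\gamma$.

The Euclidean form on $M_N(\C)$ is $d\theta$, where $\theta=\im\Tr(A^*dA)$. The action $A\mapsto Au^{-1}$ of $U(N)$ has moment map $iX\mapsto\Tr(A^*AX)$. In particular, the action $w\mapsto wt^{-1}$ on $\C$ has moment map $|w|^2$. These are the moment maps of \cite{MT}. Rescaling the Euclidean form by a positive constant would be compensated by dilating the fibers of $T^*K$.

\subsection{Cutting a cotangent bundle}\label{cutting}
Given cocharacters $\beta_1,\dots,\beta_n$ of $T$, not necessarily primitive, and $\xi\in\R^n$, let
\[
P=\{x\in\ft_+^*:\langle\beta_j,x\rangle\leq\xi_j\text{ for all }j\}.
\]
For $x\in P$ let $J$ be the set of indices for which equality holds. Following \cite{MT}, we call $P$ \emph{universal} if, at every $x\in P$,
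\begin{equation}\label{univ}
\text{the $\beta_j$ with $j\in J$ are linearly independent and fixed by the stabilizer $K_x$.}
\end{equation}
We call it \emph{outward-positive} if all the $\beta_j$ lie in $\ft_+$.

For universal $P$ the cut $(T^*K)_P$ of \cite[\S8]{Woo} and \cite[\S6]{Mei} is defined as follows. Take $x\in P$ and a small open ball $B$ about $x$ in $\fk_x^*\subset\fk^*$, for an invariant metric. This is the usual slice: $U=K\cdot B\cong K\times_{K_x}B$ is open in $\fk^*$, and each $\gamma\in B$ is $K_x$-conjugate to $q(\gamma)$. Put $f_j=\langle\beta_j,q(\cdot)\rangle$. For $j\notin J$ we may assume $f_j<\xi_j$ on $U$. For $j\in J$ and $\gamma\in B$ we have $f_j(h\cdot\gamma)=\langle\beta_j,\gamma\rangle$, so $f_j$ is smooth on $U$. The functions $f_j+|w_j|^2$, $j\in J$, generate the action
\begin{equation}\label{action}
(k,\ h\cdot\gamma,\ w)\longmapsto\Big(k\,h\Big(\prod_{j\in J}t_j^{-\beta_j}\Big)h^{-1},\ h\cdot\gamma,\ wt^{-1}\Big)\qquad(\gamma\in B)
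\end{equation}
of $U(1)^J$ on $K\times U\times\C^J$. The part of the cut over $U$ is the reduction
\begin{equation}\label{chart}
\big\{(k,\gamma,w)\in K\times U\times\C^J:\ f_j(\gamma)+|w_j|^2=\xi_j\text{ for }j\in J\big\}\big/U(1)^J .
\end{equation}
Wherever $w_j\neq0$, the $j$th circle can be used to make $w_j$ positive, and this coordinate can then be dropped. This rule glues the pieces \eqref{chart} together. It also identifies the locus where all $f_j<\xi_j$ with an open subset of $T^*K$, and presents the cut as a continuous image of $K\times(K\cdot P)$.

If \eqref{univ} is assumed only at the points of $P$ in an invariant open set $\Omega\subset\fk^*$, the same recipe defines the cut of $K\times\Omega$.

\subsection{The Cox--Vinberg quotient}\label{monoid}
From now on the $\beta_j$ lie in $\ft_+$. Let $\C[G]_\lambda$ be the space of matrix coefficients of the irreducible representation $V_\lambda$. The Vinberg monoid $S_G$ \cite{Vin,AB} and the affine space $\mathbb A$ have coordinate rings
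\[
\C[S_G]=\bigoplus_{\lambda,\alpha}\C[G]_\lambda\,z^{\lambda+\alpha}\subset\C[G\times T_\C],
\qquad
\C[\mathbb A]=\bigoplus_\alpha\C z^\alpha,
\]
where $\lambda$ runs over dominant weights and $\alpha$ over non-negative integer combinations of simple roots. The substitution $z=\prod t_j^{\beta_j}$ defines a map $\C^n\to\mathbb A$. The monoid $S_{G,\beta}$ of \cite{MT,MT2} is $S=S_G\times_{\mathbb A}\C^n$.

Put $L=K\times U(1)^n$, $H=L_\C$ and $T_L=T\times U(1)^n$, and let $\Lambda$ be the character lattice of $T_L$. With $e_j$ the standard basis of $\mathbb Z^n$, define cocharacters of $T_L$ and a cone by
\[
b_j=(-\beta_j,e_j),\qquad Q=\{y\in\ft_+^*\times\R^n:\langle b_j,y\rangle\geq0\text{ for all }j\}.
\]
Let $Q^\circ\subset Q$ be the subset where all $\langle b_j,y\rangle>0$. Note that the slice of $Q$ over $\xi\in\R^n$ is $P\times\{\xi\}$.

As a module, $\C[S_G]=\big(\bigoplus_\lambda\C[G]_\lambda z^\lambda\big)\otimes\C[\mathbb A]$. Base change replaces the second factor by $\C[t_1,\dots,t_n]$, so the substitution above gives
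\begin{equation}\label{ring}
\C[S]=\bigoplus_{(\lambda,m)\in Q\cap\Lambda}\C[G]_\lambda\,t^m\ \subset\ \C[H].
\end{equation}
Inverting $t_1\cdots t_n$ gives $\C[H]$, so $H$ is open and dense in $S$.

As in \cite{MT}, fix any embedding of $S$ as a closed submonoid of $M_N(\C)$ with $L\subset U(N)$, and restrict the Euclidean form. Let $\mu_L:M_N(\C)\to\fl^*=\fk^*\times\R^n$ be the moment map of $A\mapsto Al^{-1}$, and let $\mu:S\to\R^n$ be the restriction of its second component. Then
\[
\mathcal M_G(P)=S\red{\xi}U(1)^n=\big[\mu^{-1}(\xi)/U(1)^n\big].
\]
For rational $\xi$ this is the GIT quotient of $S$ by $(\C^*)^n$, regarded as a symplectic reduction exactly as in \cite{MT}. We allow any real $\xi$. That the quotient is an orbifold for universal $P$ will come out of the proof.

\section{The monoid as a cut}\label{proof}

\subsection{The weights of the embedding}
Give the Hermitian matrices the inner product $\langle X,Y\rangle=\Tr(XY)$, and let $\pi$ be the orthogonal projection onto $\fp=i\fl$. We identify $\fp$ with $\fl$ by $X\mapsto iX$, and then with $\fl^*$ by the inner product. The coadjoint action becomes conjugation, $\pi$ is $L$-equivariant, and
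\[
\mu_L(A)=\pi(A^*A).
\]
Choose a unitary basis in which $T_L$ is diagonal, with weights $\chi_1,\dots,\chi_N$. The $b_j$, the $\chi_a$ and the cone $Q$ now all lie in $\fa=i\ft_L$. The matrix $b_j$ is diagonal with entries $\langle b_j,\chi_a\rangle$. A real diagonal matrix is fixed by $T_L$, so its projection lies in $\fa$, and pairing with $\fa$ gives $\pi(\diag(d_1,\dots,d_N))=\sum d_a\chi_a$.

The following lemma contains all the algebra we need.

\begin{lemma}\label{weights}\
\begin{enumerate}
\item[(i)] The entries of each $b_j$ are non-negative integers.
\item[(ii)] Every point of $Q\cap\Lambda$ is a non-negative integer combination of the $\chi_a$. Hence every point of $Q$ is $\pi(D)$ for some diagonal $D\geq0$.
\item[(iii)] For each $j$ there is a weight $\chi_a$ with $\langle b_i,\chi_a\rangle=\delta_{ij}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict $\C[S]$ to $T_L$. Since the matrix entries generate $\C[S]$, the result is spanned by the characters that are non-negative integer combinations of the $\chi_a$. By \eqref{ring} it is also spanned by the characters $(\nu,m)$, where $\nu$ is a weight of $V_\lambda$ and $(\lambda,m)\in Q\cap\Lambda$. Characters are linearly independent, so these two sets coincide. Taking $\nu=\lambda$ gives (ii), the cone $Q$ being rational. Dominance of $\beta_j$ gives $\langle\beta_j,\nu\rangle\leq\langle\beta_j,\lambda\rangle\leq m_j$, which is (i). Finally, $(0,e_j)\in Q\cap\Lambda$ pairs with $b_i$ to $\delta_{ij}$. Write it as a sum of weights $\chi_a$; by (i), one of the summands has the same pairings.
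\end{proof}

Given any $D\geq0$, conjugate it by $L$ so that $\pi(D)$ is dominant. Then $\langle b_j,\pi(D)\rangle=\Tr(b_jD)$ is non-negative, and positive if $D$ is invertible. Thus
\begin{equation}\label{image}
\mu_L(S)\subset L\cdot Q\qquad\text{and}\qquad\mu_L(H)\subset L\cdot Q^\circ .
\end{equation}

\subsection{The group of units}

\begin{lemma}\label{open}
For each $y\in L\cdot Q^\circ$ there is a unique $s(y)\in\exp\fp$ with $\pi(s(y)^2)=y$. The map
\[
F:L\times(L\cdot Q^\circ)\longrightarrow H,\qquad F(l,y)=l\,s(y),
\]
is an $L\times L$-equivariant symplectomorphism, and $\mu_L(F(l,y))=y$.
\end{lemma}

\begin{proof}
The set $L\cdot Q^\circ=q^{-1}(Q^\circ)$ is open. By Lemma \ref{weights}(ii) it consists of projections of positive semidefinite matrices. Lemma \ref{legendre}, with $E=1$, and \eqref{image} therefore show that $X\mapsto\pi(e^X)$ is an $L$-equivariant diffeomorphism from $\fp$ onto $L\cdot Q^\circ$. This defines $s$. By the Cartan decomposition $H\cong L\times\exp\fp$, the map $F$ is an equivariant diffeomorphism, and clearly $\mu_L(F(l,y))=y$. Finally,
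\[
F^*\theta=\im\Tr(s^2\,l^{-1}dl)+\im\Tr(s\,ds)=\theta_L,
\]
since $\pi(s^2)=y$ and a product of two Hermitian matrices has real trace.
\end{proof}

\subsection{The boundary}\label{boundary}
Let $\Omega$ be the set of $y\in\fp$ such that every $b_j$ orthogonal to $q(y)$ is fixed by the stabilizer of $q(y)$. It is $L$-invariant and contains $L\cdot Q^\circ$. It is open: when a point moves slightly within the chamber, its stabilizer and the set of $b_j$ orthogonal to it can only shrink.

Fix $y_0\in Q\cap\Omega$, with stabilizer $L_0$, and put $J=\{j:\langle b_j,y_0\rangle=0\}$. Let $B$ be a small ball about $y_0$ in $\fp_0=i\fl_0$, as in Section \ref{cutting}. Let $\fc$ be the orthogonal complement in $\fp_0$ of the $b_j$ with $j\in J$. By Lemma \ref{weights}(i), the diagonal matrix
\[
w^b=\prod_{j\in J}w_j^{b_j}
\]
is a polynomial function of $w\in\C^J$. It commutes with $L_0$, since $y_0\in\Omega$. Its value $E$ at $w=0$ is the orthogonal projection onto the common kernel of the $b_j$, $j\in J$. We shall use two observations.
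\begin{enumerate}
\item[(a)] Each $y\in B\cap\fc$ is $L_0$-conjugate to a point of $Q\cap\fc$, namely $q(y)$.
\item[(b)] If $D\geq0$ is diagonal and $\pi(D)\in\fc$, then $\Tr(b_jD)=0$ for $j\in J$, and so $D=EDE$.
\end{enumerate}
With Lemma \ref{weights}(ii) they give
\begin{equation}\label{face}
B\cap\fc\ \subset\ \{\pi(D):D=EDE\geq0\}.
\end{equation}

\begin{lemma}\label{smooth}
After shrinking $B$, there is a smooth map $Y:B\to\fp_0$ such that
\[
s(y)^2=e^{Y(y)}\prod_{j\in J}\langle b_j,y\rangle^{b_j}\qquad\text{for all }y\in B\cap(L\cdot Q^\circ).
\]
\end{lemma}

\begin{proof}
For $X\in\fc$ and $\rho\in\R^J$, the matrix $e^X\rho^b$ is Hermitian and commutes with $y_0$. By equivariance its projection commutes with $y_0$ too, so we have a smooth map
\[
m:\fc\times\R^J\longrightarrow\fp_0,\qquad m(X,\rho)=\pi(e^X\rho^b).
\]
For $j\in J$,
\begin{equation}\label{normal}
\langle b_j,m(X,\rho)\rangle=\rho_j\,c_j(X,\rho),\qquad\text{where }c_j=\frac{\partial}{\partial\rho_j}\Tr(e^X\rho^b).
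\end{equation}
At $\rho=0$ the derivative $\partial\rho^b/\partial\rho_j$ is the orthogonal projection onto the subspace where $b_i=\delta_{ij}$ for all $i\in J$. This subspace is non-zero by Lemma \ref{weights}(iii), so $c_j(X,0)>0$.

By \eqref{normal}, $m(X,0)$ lies in $\fc$, so it is the orthogonal projection of $Ee^X$ onto $\fc$. By \eqref{face} and Lemma \ref{legendre}, there is $X_0\in\fc$ with $m(X_0,0)=y_0$, and $m(\cdot,0):\fc\to\fc$ has invertible derivative there. In view of \eqref{normal}, the derivative of $m$ at $(X_0,0)$ is block triangular, with this derivative and $\diag(c_j)$ as its diagonal blocks. Hence $m$ has a smooth local inverse $y\mapsto(X(y),\rho(y))$ near $y_0$, along which the $c_j$ stay positive.

Now $\rho_j(y)=\langle b_j,y\rangle/c_j$. For $y\in L\cdot Q^\circ$ these numbers are positive, so $e^X\rho^b$ lies in $\exp\fp$, and it equals $s(y)^2$ by uniqueness. Take $Y=X-\sum_{j\in J}(\log c_j)\,b_j$.
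\end{proof}

\begin{lemma}\label{stab}
If $g\in L$ and $gE=E$, then $g=t^b$ for some $t\in U(1)^J$.
\end{lemma}

\begin{proof}
Conjugation by the unitary matrix $g$ fixes every $D=EDE$, so it fixes $y_0$ by \eqref{face}. Thus $g\in L_0$. This group is connected, has maximal torus $T_L$, and commutes with $E$ and with all $t^b$. After conjugating in $L_0$ we may therefore assume $g\in T_L$.

Then $\chi_a(g)=1$ whenever $E_{aa}=1$. By Lemma \ref{weights}(ii) and (b), every lattice point of the cone $Q\cap\fc$ is trivial on $g$. By (a), finitely many Weyl translates of this cone cover $B\cap\fa\cap\fc$, so the cone has full dimension in $\fa\cap\fc$. Its lattice points therefore generate $\Lambda\cap\fc$, the group of all characters trivial on the torus $\{t^b\}$. Hence $g$ lies in this torus.
\end{proof}

\subsection{The symplectomorphism}
Let $\Cut$ be the cut of $L\times\Omega\subset T^*L$ along $Q$, whose outward normals are the $-b_j$. The homomorphisms $t\mapsto t^b$ are injective, so the actions \eqref{action} are free and $\Cut$ is a manifold. Its moment map $y:\Cut\to\Omega$ is proper, since $\Cut$ is a continuous image of $L\times(\Omega\cap L\cdot Q)$ and $L\cdot Q$ is closed. The open subset $L\times(L\cdot Q^\circ)$ is dense in $\Cut$, as one sees by adding to $y$ a small positive multiple of the central element $(0,e_1+\dots+e_n)$ of $\fl^*$.

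\begin{proposition}\label{upstairs}
The map $F$ extends to an $L\times L$-equivariant symplectic embedding $\Cut\to M_N(\C)$, with $\mu_L\circ F=y$ and with image $S\cap\mu_L^{-1}(\Omega)$.
\end{proposition}

\begin{proof}
Take $y_0$ and $B$ as in Lemma \ref{smooth}. The piece \eqref{chart} of $\Cut$ over $L\cdot B$ is the image of the submersion $(l,h,y,w)\mapsto[l,h\cdot y,w]$, defined on the manifold
\[
\big\{(l,h,y,w)\in L\times L\times B\times\C^J:\ |w_j|^2=\langle b_j,y\rangle\text{ for }j\in J\big\}.
\]
Suppose that all $w_j\neq0$, and put $t_j=w_j/|w_j|$. By \eqref{action}, the point $[l,h\cdot y,w]$ is then $(l\,h\,t^bh^{-1},h\cdot y)\in T^*L$. Lemma \ref{smooth} gives $s(y)=|w|^b\,e^{Y(y)/2}$, where $|w|=(|w_j|)_{j\in J}$. Hence
\begin{equation}\label{formula}
F[l,h\cdot y,w]=l\,h\,w^b\,e^{Y(y)/2}\,h^{-1}.
\end{equation}
The right side is smooth for all $w$. Composing it with local sections of the submersion gives smooth local extensions of $F$, and these agree on overlaps by density.

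By continuity the extension satisfies \eqref{formula} everywhere, takes values in $S$, is equivariant, and satisfies $\mu_L\circ F=y$. It also pulls $d\theta$ back to the symplectic form of $\Cut$. That form is non-degenerate, so $F$ is an immersion.

Two points with the same image have the same $y$, which by equivariance we may take to be a point $y_0\in Q\cap\Omega$. They are then of the form $[l,y_0,0]$ and $[l',y_0,0]$, and \eqref{formula} gives $lE=l'E$. By Lemma \ref{stab}, $l'=l\,t^b$ for some $t\in U(1)^J$, so the points coincide. Thus $F$ is injective.

Since $y:\Cut\to\Omega$ is proper, so is $F$ as a map to the open set $\mu_L^{-1}(\Omega)\subset M_N(\C)$. It is therefore a closed embedding into this set. Its image lies in $S$ and contains the dense subset $H$, so it is all of $S\cap\mu_L^{-1}(\Omega)$.
\end{proof}

In particular $S\cap\mu_L^{-1}(\Omega)$ is a real submanifold of $M_N(\C)$. Its tangent spaces are complex along $H$, hence everywhere, so $S$ is non-singular there.

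\begin{theorem}[Martens--Thaddeus]\label{main}
Let $K$ be a compact connected Lie group and let $P\subset\ft_+^*$ be a universal outward-positive polyhedral set. For every embedding of $S$ as in Section \ref{monoid}, the symplectic orbifolds $(T^*K)_P$ and $\mathcal M_G(P)$ are $K\times K$-equivariantly isomorphic.
\end{theorem}

\begin{proof}
By \eqref{image}, $\mu_L$ maps $\mu^{-1}(\xi)$ into $L\cdot(P\times\{\xi\})$, and by \eqref{univ} this set lies in $\Omega$. Proposition \ref{upstairs} therefore identifies $\mathcal M_G(P)$ with $\Cut\red{\xi}U(1)^n$.

To compute the latter, write $y=(\gamma,\eta)\in\fk^*\times\R^n$ and take $x\in P$. Over an invariant neighborhood $U$ of $(x,\xi)$, the manifold $\Cut$ is the reduction at zero of $L\times U\times\C^J$ by $U(1)^J$, with Hamiltonians
\[
f_j(\gamma)-\eta_j+|w_j|^2,\qquad j\in J.
\]
The $\beta_j$, $j\in J$, are independent, so $U(1)^J\times U(1)^n$ acts with finite stabilizers. Hence $\xi$ is a regular value, and the two reductions give the same symplectic orbifold in either order. Reducing first by $U(1)^n$ sets $\eta=\xi$ and replaces $L$ by $K$. What remains is exactly the reduction \eqref{chart} by the action \eqref{action}. These identifications are $K\times K$-equivariant. They respect the gluing, which on both sides consists of making a non-zero $w_j$ positive and dropping it. Thus $\Cut\red{\xi}U(1)^n\cong(T^*K)_P$.
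\end{proof}

\section{Comparison with earlier work}\label{compare}

\subsection{Martens and Thaddeus}
The theorem, and the idea of proving it with a section of the moment map given by polar decomposition, are due to Martens and Thaddeus. Our symplectomorphism is the one they construct, and Lemma \ref{open} is a version of their Appendix A. Their method is developed further in \cite{HMM} and the result is surveyed in \cite{Mar}.

The difference lies at the boundary. Appendix B of \cite{MT} uses the fact that a normal reductive monoid is spherical and hence multiplicity-free, Sjamaar's results on moment maps of affine varieties \cite{Sja}, and the classification of orbits in a reductive monoid. The proof of the theorem there also uses Vinberg's description of stabilizers, the smoothness of the stable locus, and equivariant normal forms. Here Lemmas \ref{weights}, \ref{smooth}, \ref{stab} and \ref{legendre} replace all of these. That appendix does prove more than we do, as it treats every point of any normal reductive monoid, but the theorem does not need this.

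\subsection{Knop and Losev}
When the cut is a compact manifold, one can instead appeal to the classification of multiplicity-free manifolds by Knop \cite{Kno} and Losev \cite{Los}. This route is pointed out in \cite{MT}, where its use for the wonderful compactification is credited to unpublished work of Manolescu and Woodward. It rests on a deep theorem, and does not cover orbifolds.

\subsection{Implosion and toric metrics}
Mapping a collapsed subset of $T^*K$ into a representation by a formula, and comparing primitives of the symplectic forms, is how Guillemin, Jeffrey and Sjamaar identify the universal implosion with an affine variety \cite[\S6]{GJS}.

The logarithm of \eqref{idea} says that the Legendre transform of $\Tr e^X$ differs from $\sum_j\langle b_j,y\rangle\log\langle b_j,y\rangle$ by a smooth function. This is Guillemin's boundary condition from toric K\"ahler geometry \cite{Gui}; see \cite{Don} for an account, and \cite{LZZ} for its use on smooth group compactifications. In those settings the variety is known beforehand to be smooth. Lemma \ref{smooth} derives the condition directly from the weights, on a non-Abelian slice, and smoothness is a consequence.

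\appendix

\section{Convexity of the trace of the exponential}\label{convex}

The following is a version, without normalization of the trace, of Wichmann's theorem on Gibbs states \cite{Wic}.

\begin{lemma}\label{legendre}
Let $\fc$ be a real vector space of Hermitian matrices, and let $\pi_\fc$ be the orthogonal projection onto it. Let $E\in M_N(\C)$ be an orthogonal projection commuting with every element of $\fc$. Suppose that $y$ lies in the interior, relative to $\fc$, of the cone
\[
C=\{\pi_\fc(D):D=EDE\geq0\}.
\]
Then the map $\fc\to\fc$, $X\mapsto\pi_\fc(Ee^X)$, has invertible derivative everywhere and takes the value $y$ exactly once.
\end{lemma}

\begin{proof}
Let $Z\in\fc$ be non-zero. If $EZ\leq0$, then the functional $\langle Z,\cdot\rangle$ is non-positive on $C$, and hence $\langle Z,y\rangle<0$. Applying this to $\pm Z$ shows that $EZ$ cannot vanish.

The function $\psi(X)=\Tr(Ee^X)-\langle X,y\rangle$ on $\fc$ has gradient $\pi_\fc(Ee^X)-y$. The derivative of $e^X$ in the direction $Z$ is $\int_0^1e^{uX}Ze^{(1-u)X}du$, so the second derivative of $\psi$ in that direction is
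\[
\int_0^1\big\|e^{uX/2}\,EZ\,e^{(1-u)X/2}\big\|^2\,du>0,\qquad\text{where }\|A\|^2=\Tr(A^*A).
\]
This proves the first assertion, and shows that $\psi$ is strictly convex.

Moreover $\psi(rZ)\to\infty$ as $r\to\infty$, because either $EZ$ has a positive eigenvalue or $\langle Z,y\rangle<0$. The closed convex set $\{\psi\leq\psi(0)\}$ thus contains the origin but no ray from it, and so is compact. Hence $\psi$ has a minimum, which is its only critical point.
\end{proof}

\end{document}
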